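\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\la}{\lambda}
\newcommand{\word}{\operatorname{word}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tG}{\widetilde G}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}

\begin{document}

\title[Stable Grothendieck polynomials without insertion]
{Stable Grothendieck polynomials and increasing tableaux without insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the rule of
  [Buch-Kresch-Shimozono-Tamvakis-Yong '08], which expands the stable
  Grothendieck polynomial of a permutation as a signed sum over
  increasing tableaux. The monomial formula of [Fomin-Kirillov '94] is a
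  sum over arrays with increasing rows. We antisymmetrize this sum and
  show that the arrays which are not tableaux cancel. The argument needs
  neither an insertion algorithm nor set-valued tableaux.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Stable Grothendieck polynomials}

Fomin and Kirillov \cite{FK} attached to every permutation $\pi$ a
symmetric power series $G_\pi(x_1,x_2,\dots)$, its stable Grothendieck
polynomial. These series are $K$-theoretic analogues of the Stanley
symmetric functions, and those indexed by Grassmannian permutations take
the place of Schur functions. For a partition
$\la=(\la_1\ge\dots\ge\la_k\ge0)$, let $\pi_\la$ be the permutation that
sends $i$ to $i+\la_{k+1-i}$ for $i\le k$ and has no descent outside
position $k$. It has length $\ell(\pi_\la)=|\la|$, and we put
$G_\la=G_{\pi_\la}$. Buch \cite{Buch} proved that there is a finite
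expansion
\begin{equation}\label{E:exp}
  G_\pi=\sum_\la c_{\pi,\la}\,G_\la
\end{equation}
with integer coefficients, and Lascoux \cite{Lascoux} determined their
signs. Buch, Kresch, Shimozono, Tamvakis, and Yong \cite{BKSTY} then
found the objects that these coefficients count. Our purpose is to give a
simple proof of their theorem.

The statement involves the equivalence relation on words of positive
integers generated by
\begin{equation}\label{E:hecke}
  p\,p\equiv p,\qquad p\,q\,p\equiv q\,p\,q,\qquad
  p\,q\equiv q\,p\quad\text{if $|p-q|\ge2$}.
\end{equation}
The classes form the \emph{$0$-Hecke monoid}. The class of a word $a$
contains the reduced words of exactly one permutation
$w(a)\in S_\infty=\bigcup_n S_n$, and $a$ is called a \emph{Hecke word}
for $w(a)$. Tableaux are drawn in English notation. A tableau $T$ of
positive integers is \emph{increasing} if all its rows and columns are
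strictly increasing. We write $\la(T)$ for its shape and $\word(T)$ for
the word that lists its columns from left to right, each read upwards. Set
$w(T)=w(\word(T))$.

\begin{thm}[{\cite[Thm.~1]{BKSTY}}]\label{T:main}
  Let $\pi\in S_\infty$. Then
  \[
    G_\pi=\sum_T(-1)^{|\la(T)|-\ell(\pi)}\,G_{\la(T)},
  \]
  where $T$ runs over the finitely many increasing tableaux with
  $w(T)=\pi^{-1}$. Thus $(-1)^{|\la|-\ell(\pi)}c_{\pi,\la}$ is the number
  of these tableaux that have shape $\la$.
\end{thm}

We do not assume the results of Buch and Lascoux. Our only inputs are the
monomial formula \eqref{E:FK} of Fomin and Kirillov, which is often taken
as the definition of $G_\pi$, and the elementary properties of Hecke words
recalled in Section~\ref{S:groth}.

\subsection{Insertion and antisymmetrization}

The proof in \cite{BKSTY} is bijective. It constructs Hecke insertion and
a reverse algorithm, and shows by case analysis that they are mutually
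inverse, preserve Hecke classes, and have a Pieri property. It then
appeals to Buch's formula for $G_\la$ in terms of set-valued tableaux. The
later proofs that we know also depend on insertion. Huang, Shimozono, and
Yu \cite{HSY} developed a row version of the algorithm. Marberg, Tong, and
Yu \cite{MTY} deduce Theorem~\ref{T:main} from a character formula for
square root crystals, which they prove using Hecke insertion. The arrays
used below appear in their work, where the increasing tableaux are the
highest weight elements.

We follow instead the plan of Stembridge's proof of the
Littlewood-Richardson rule \cite{Stembridge}: antisymmetrize, and cancel
each unwanted term at the first place where it fails a lattice condition.
Cancellations of this kind also occur in \cite{Gasharov,RS}, and in Fomin
and Greene's derivation of the Schur expansion of $G_\pi$ \cite{FG}. Ikeda
and Shimazaki \cite{IS} carried the method over to set-valued tableaux and
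proved $K$-theoretic Littlewood-Richardson rules with involutions of
Bender-Knuth type.

What we add is the observation that, for Hecke words, no involution has to
be constructed. At the first failure, the two rows involved can be
separated into heads and tails. The relation $p\,p\equiv p$ then turns the
sum over all tails into $x_{i+1}/(1+x_{i+1})$ times an expression
symmetric in $x_i$ and $x_{i+1}$, and a suitable antisymmetrizer kills
every such product. This argument does not produce the bijection of
\cite{BKSTY}, which has further uses there.

\subsection{Outline of the paper}

Section~\ref{S:groth} writes $G_\pi$ as a sum over arrays and proves the
one commutation relation that we need. Section~\ref{S:proof} contains the
cancellation (Proposition~\ref{P:cancel}), treats Grassmannian
permutations, and deduces Theorem~\ref{T:main}.

\section{Grothendieck polynomials}\label{S:groth}

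We will use three standard facts about Hecke words. Equivalent words
involve the same set of letters. Reversing a word $a$ inverts $w(a)$.
Finally, $w(p\,b)$ is the longer of $w(b)$ and $s_p\,w(b)$, where
$s_p=(p,p+1)$; in particular, $p$ is a descent of $w(p\,b)^{-1}$.

The formula of Fomin and Kirillov \cite{FK}, in the form stated in
\cite[\S2]{BKSTY}, is
\begin{equation}\label{E:FK}
  G_\pi=\sum(-1)^{d-\ell(\pi)}\,x_{i_1}x_{i_2}\cdots x_{i_d}.
\end{equation}
Here the sum runs over all Hecke words $a_1\cdots a_d$ for $\pi$ and all
sequences $1\le i_1\le\dots\le i_d$ such that $i_j=i_{j+1}$ implies
$a_j>a_{j+1}$. Fix a number $n$ of variables, and remove the signs by
setting
\[
  \tG_\pi=(-1)^{\ell(\pi)}\,G_\pi(-x_1,\dots,-x_n,0,0,\dots).
\]
Fix also $N$ with $\pi\in S_{N+1}$, so that all letters in a Hecke word
for $\pi$ or $\pi^{-1}$ are at most $N$.

An \emph{array} is a sequence $R=(R_1,\dots,R_n)$ of possibly empty
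subsets of $\{1,\dots,N\}$. We draw it with left-justified rows, where row
$r$ from the top lists $R_r$ in increasing order. Put
$x^R=\prod_r x_r^{|R_r|}$, and let $w(R)$ be the permutation of the word
that lists the rows from bottom to top, each from left to right. For an
increasing tableau this agrees with the earlier definition. Indeed, the
row and column readings order two boxes differently only if one is
strictly north-west of the other, and then their entries differ by at
least $2$ and so commute.

A term of \eqref{E:FK} with all $i_j\le n$ corresponds to the array with
rows $R_r=\{a_j: i_j=r\}$, whose word is $a_d\cdots a_1$. Hence $\tG_\pi$
is the sum of $x^R$ over the arrays with $w(R)=\pi^{-1}$.

It is convenient to handle all permutations together. Let $\HH$ be the
algebra of the $0$-Hecke monoid over the field
$F=\mathbb Q(x_1,\dots,x_n)$. It has a basis $\{[\pi]:\pi\in S_\infty\}$
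and generators $u_p=[s_p]$. For a set $S$, let $u_S$ be the product of the
$u_p$ with $p\in S$, in increasing order. For $x\in F$ define
\[
  A_m(x)=(1+xu_m)(1+xu_{m+1})\cdots(1+xu_N)
        =\sum_{S\subseteq\{m,\dots,N\}}x^{|S|}u_S,
\]
with $A_{N+1}(x)=1$. Give the array $R$ the weight
$\wt(R)=x^R\,u_{R_n}\cdots u_{R_1}=x^R\,[w(R)]$. Then
\begin{equation}\label{E:gen}
  A_1(x_n)\cdots A_1(x_1)=\sum_R\wt(R)
  =\sum_{\pi\in S_{N+1}}\tG_\pi\,[\pi^{-1}].
\end{equation}

The next lemma is due to Fomin and Kirillov \cite{FK}, following Fomin and
Stanley \cite{FS}. We include a direct verification.

\begin{lemma}\label{L:comm}
  We have $A_m(y)A_m(x)=A_m(x)A_m(y)$ for all $m$ and all $x,y\in F$.
\end{lemma}

\begin{proof}
  This is clear for $m\ge N$. For $m<N$, put $u=u_m$, $v=u_{m+1}$, and
  $Q=1+(x+y)u+xy(u+vu-uv)$. Then
  \[
    (1+yu)(1+yv)(1+xu)=Q\,(1+yv),
  \]
  since by \eqref{E:hecke} both sides equal
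  $(1+yu)(1+yv)+x(u+yu+yvu+y^2uvu)$. As $u$ commutes with $A_{m+2}(y)$, it
  follows that $A_m(y)A_m(x)=Q\,A_{m+1}(y)A_{m+1}(x)$. Since $Q$ is
  symmetric in $x$ and $y$, the lemma follows by descending induction on
  $m$.
\end{proof}

In particular, \eqref{E:gen} is symmetric in $x_1,\dots,x_n$.

\section{Antisymmetrization and the proof of Theorem~\ref{T:main}}
\label{S:proof}

\subsection{The antisymmetrizer}

Put $z_r=x_r/(1+x_r)$, and let $S_n$ act on $F$ by permuting the
variables. For $f\in F$ define
\[
  J(f)=\frac{\sum_{\sigma\in S_n}\sgn(\sigma)\,
        \sigma\bigl(z_1^{n-1}z_2^{n-2}\cdots z_{n-1}\,f\bigr)}
       {\prod_{r<s}(z_r-z_s)}.
\]
We apply $J$ to elements of $\HH$ one coefficient at a time. It is
additive and has the following two properties.
\begin{itemize}
\item[(J1)] If $f$ is symmetric, then $J(f)=f$.
\item[(J2)] If $f$ is symmetric in $x_i$ and $x_{i+1}$, then
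  $J(z_{i+1}f)=0$.
\end{itemize}
The first is the Vandermonde identity. The second holds because $z_i$ and
$z_{i+1}$ have the same exponent in
$z_1^{n-1}\cdots z_{n-1}\cdot z_{i+1}$.

\subsection{Cancellation of arrays}

For a partition $\la$ with at most $n$ rows, write
$x^\la=x_1^{\la_1}\cdots x_n^{\la_n}$.

\begin{prop}\label{P:cancel}
  For every permutation $\pi$ we have $\tG_\pi=\sum_T J(x^{\la(T)})$,
  where $T$ runs over the increasing tableaux with at most $n$ rows and
  $w(T)=\pi^{-1}$.
\end{prop}

\begin{proof}
  By (J1), the sum \eqref{E:gen} is fixed by $J$. We will show that $J$
  kills the total weight of the arrays that are not increasing tableaux.
  The proposition then follows by taking the coefficient of $[\pi^{-1}]$.

  Call an entry below the top row of an array \emph{bad} if it does not
  have a smaller entry directly above it. The increasing tableaux are
  exactly the arrays without bad entries. If $S^{<m}$ denotes the set of
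  elements of $S$ smaller than $m$, then
  \begin{equation}\label{E:bad}
    \text{an entry $m\in R_{i+1}$ is bad if and only if }
    |R_i^{<m}|\le|R_{i+1}^{<m}|.
  \end{equation}

  Suppose that $R$ has a bad entry. Let $m$ be the smallest one, and let
  row $i+1$ be the lowest row in which $m$ is bad. Define $\CC(R)$ to be
  the set of arrays obtained from $R$ by replacing
  \begin{itemize}
  \item the entries $\ge m$ of row $i$ with any subset of
    $\{m,\dots,N\}$, and
  \item the entries $>m$ of row $i+1$ with any subset of
    $\{m+1,\dots,N\}$.
  \end{itemize}
  These changes leave alone all entries smaller than $m$, and all
  occurrences of $m$ below row $i$. By \eqref{E:bad}, every array in
  $\CC(R)$ therefore has a bad entry and yields the same pair $(m,i)$. So
  the sets $\CC(R)$ partition the arrays that are not increasing
  tableaux, and it is enough to show that $J$ kills the total weight of
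  each of them.

  Let $L=R_{i+1}^{<m}$, $M=R_i^{<m}$, and $t=|L|$. We have $|M|\le t$ by
  \eqref{E:bad}. If $t>0$, then the largest element of $L$ is at most
  $m-1$ and is not bad. The entry above it, in column $t$ of row $i$, is
  thus at most $m-2$. Whether or not $t=0$, we conclude that
  \begin{equation}\label{E:heads}
    |M|=t,\qquad\text{and $u_M$ commutes with $u_m,\dots,u_N$.}
  \end{equation}

  Write $x=x_i$ and $y=x_{i+1}$. The total weight of $\CC(R)$ is
  \[
    P\cdot\bigl(y^t u_L\;y\,u_mA_{m+1}(y)\bigr)\cdot
    \bigl(x^t u_M\,A_m(x)\bigr)\cdot P',
  \]
  where $P$ and $P'$ come from the other rows and do not involve $x$ or
  $y$. Since $u_m^2=u_m$, we have $(1+y)u_m=u_m(1+yu_m)$, and hence
  \[
    y\,u_mA_{m+1}(y)=z_{i+1}\,u_mA_m(y).
  \]
  By this and \eqref{E:heads}, the total weight equals
  \[
    z_{i+1}\cdot(xy)^t\,P\,u_Lu_Mu_m\,A_m(y)A_m(x)\,P'.
  \]
  Lemma~\ref{L:comm} shows that the factor after $z_{i+1}$ is symmetric in
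  $x$ and $y$. So $J$ kills the total weight, by (J2).
\end{proof}

\begin{example}
  Take $\pi=31524$, as in \cite[Example~1]{BKSTY}, and $n=2$. An array has
  $w(R)=\pi^{-1}$ precisely when $2$ lies only in the top row, $3$ lies
  only in the bottom row, and the remaining entries are $1$'s and $4$'s,
  with both values present. Of these nine arrays, three are increasing
  tableaux:
  \[
    \begin{matrix}1&2\\3&4\end{matrix}\qquad\qquad
    \begin{matrix}1&2&4\\3\end{matrix}\qquad\qquad
    \begin{matrix}1&2&4\\3&4\end{matrix}
  \]
  The other six have a bad $1$ in the bottom row. Their monomials add up
  to
  \[
    z_2\cdot x_1x_2(1+x_1)(1+x_2)(x_1+x_2+x_1x_2),
  \]
  which $J$ kills. Hence
  $\tG_\pi=J(x_1^2x_2^2)+J(x_1^3x_2)+J(x_1^3x_2^2)$.
\end{example}

\subsection{Grassmannian permutations}

It remains to identify $J(x^\la)$ with $\tG_{\pi_\la}$. This identity is
the known bialternant formula (see \cite{IN}), so we could simply quote
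it. To keep the proof self-contained, we derive it from
Proposition~\ref{P:cancel} and the following fact, which is noted in
\cite[\S4.1]{MP}.

\begin{lemma}\label{L:grass}
  Exactly one increasing tableau $T$ satisfies $w(T)=\pi_\la^{-1}$, and
  its shape is $\la$.
\end{lemma}

\begin{proof}
  Let $k$ be the integer used to define $\pi_\la$. For a partition $\mu$
  with at most $k$ rows and column lengths $\mu'_j$, let $T_\mu$ be the
  increasing tableau of shape $\mu$ whose $j$th column consists of
  consecutive integers ending with $k+j-1$. Multiply the identity on the
  right by the simple transpositions in $\word(T_\mu)$, one at a time. In
  one-line notation, column $j$ moves the value $k+j$ to the left past
  $k,k-1,\dots,k+1-\mu'_j$. Each step creates an inversion, so the word is
  reduced. At the end, each value $i\le k$ has been passed $\mu_{k+1-i}$
  times, and the values larger than $k$ are still in increasing order.
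  Thus $w(T_\mu)=\pi_\mu^{-1}$, which equals $\pi_\la^{-1}$ exactly when
  $\mu=\la$.

  Call $p$ an \emph{initial letter} of a word $a$ if $a\equiv p\,b$ for
  some word $b$. Then $p$ is a descent of $w(a)^{-1}$, so a Hecke word for
  $\pi_\la^{-1}$ has no initial letter other than $k$. It now suffices to
  show that an increasing tableau $T$ whose word has no initial letter
  other than $k$ is one of the $T_\mu$. We prove this for all $k$ by
  induction on the number of columns, the empty tableau being trivial.

  Write $\word(T)=C\,b$, where $C$ is the word of the first column. If $C$
  contains $p$ but not $p+1$, then $p$ commutes with all letters before
  it, so $p=k$. Hence $C=k\,(k-1)\cdots l$ for some $l\ge1$. Any initial
  letter $q$ of $b$ occurs in $b$, so $q>l$. By \eqref{E:hecke},
  \[
    C\,q\equiv(q-1)\,C\quad\text{if $l<q\le k$},\qquad\quad
    C\,q\equiv q\,C\quad\text{if $q\ge k+2$}.
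  \]
  In either case $\word(T)$ would have an initial letter other than $k$.
  Therefore $q=k+1$, and the induction hypothesis applies to the remaining
  columns with $k+1$ in place of $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

If $\la$ has at most $n$ rows, then Proposition~\ref{P:cancel} and
Lemma~\ref{L:grass} give
\begin{equation}\label{E:bialt}
  \tG_{\pi_\la}=J(x^\la).
\end{equation}
Now let $\pi\in S_{N+1}$. An increasing tableau $T$ with $w(T)=\pi^{-1}$
has entries at most $N$, so it fits in an $N\times N$ square, and there are
finitely many such tableaux. For every $n\ge N$,
Proposition~\ref{P:cancel} and \eqref{E:bialt} give
\[
  \tG_\pi=\sum_{w(T)=\pi^{-1}}\tG_{\pi_{\la(T)}}.
\]
Replacing each $x_r$ with $-x_r$ and letting $n\to\infty$, we obtain
\[
  (-1)^{\ell(\pi)}G_\pi=\sum_{w(T)=\pi^{-1}}(-1)^{|\la(T)|}\,G_{\la(T)},
\]
which is the asserted expansion. Finally, $z_r$ equals $x_r$ plus terms of
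higher degree, so \eqref{E:bialt} shows that the lowest term of $G_\la$ is
the Schur function $s_\la$. The $G_\la$ are therefore linearly
independent, and the coefficients we have found are the $c_{\pi,\la}$ of
\eqref{E:exp}. \qed

\end{document}
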